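\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\V}{{\mathbb V}}
\newcommand{\W}{{\mathbb W}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\fA}{{\mathfrak A}}
\newcommand{\fM}{{\mathfrak M}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\fr}{{\mathfrak r}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Gr}{\mathrm{Gr}}
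\newcommand{\GL}{\mathrm{GL}}

\title[Monodromy of Calabi-Yau arrangements]{On the monodromy of Calabi-Yau varieties coming from arbitrary families of hyperplane arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gross asked which Hermitian symmetric domains are uniformized by the periods of Calabi-Yau varieties, and Dolgachev proposed covers of projective space branched along hyperplanes as candidates. We treat this class of varieties in full: any dimension, any rational weights, any incidences among the hyperplanes, and any algebraic subfamily. We prove that a domain uniformized by such a family is a product of balls and domains of type IV. In particular no irreducible domain of rank at least three occurs, nor does the domain of type $E_6$. More generally, the number of moduli of any such family is at most twice the rank of its monodromy group. For the Siegel space of degree $g$ the bound is $2g-1$, and the hyperelliptic locus attains it. The proofs rest on the existence of a vanishing period at every degeneration at finite distance, which we obtain from a partial Gale duality.
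\end{abstract}

\maketitle

\section{Introduction}

The periods of cyclic covers of $\PP^1$ identify certain moduli spaces of points with open subsets of ball quotients \cite{DM}. The periods of double planes branched along six lines do the same with a domain of type IV \cite{MSY}. Every Hermitian symmetric domain carries a canonical polarized variation of Hodge structures (PVHS) of Calabi-Yau type \cite{G}, \cite{SZ}, \cite{FL}, and B. Gross asked for geometric realizations of these variations. I. Dolgachev suggested that the double covers of $\PP^n$ branched along $2n+2$ general hyperplanes realize the one on $D^I_{n,n}$. This is now known to be false for $n\geq 3$. But hyperplanes offer many more candidates. One may change the weights, impose incidences, or pass to a subvariety of the moduli space. In this paper we consider all of them at once.

Fix rational numbers $\mu_1,\dots,\mu_m$ with
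$$
0<\mu_i<1,\qquad \sum_{i=1}^m\mu_i=n+1 .
$$
An arrangement $\fA$ of hyperplanes $H_i=\{\ell_i=0\}$ in $\PP^n$ is {\em stable} if the Calabi-Yau pair $(\PP^n,\sum\mu_iH_i)$ is klt. Then the form
$$
\Omega=\prod_{i=1}^m\ell_i^{-\mu_i}\;\sum_{j=0}^n(-1)^jx_j\,dx_0\wedge\dots\wedge\widehat{dx_j}\wedge\dots\wedge dx_n
$$
is holomorphic on a smooth projective model $X$ of the cyclic cover on which it is single valued. Consider an algebraic family of stable arrangements over a smooth irreducible base $S$. Let $\V$ be the smallest complex local subsystem of $H^n(X,\C)$ whose flat bundle contains $\Omega$. It is an irreducible $\C$-PVHS. We say that a Hermitian symmetric domain $D$ {\em uniformizes} $\V$ if, on some analytic open subset of $S$, the variation $\V$ is the pull-back of a faithful homogeneous $\C$-PVHS on $D$ under a submersion. The homogeneous variation need not be the canonical one, and the monodromy need not be discrete.

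\begin{theorem}\label{intro1}
Let $\V$ come from a family of stable arrangements, with arbitrary $n$, $m$ and $\mu$. If $D$ uniformizes $\V$, then every irreducible factor of $D$ is a ball or a domain of type IV.
\end{theorem}

Both kinds occur, by the two examples above. The theorem excludes $D^I_{p,q}$ for $p\geq2$, $q\geq3$, it excludes $D^{II}_k$ for $k\geq5$ and $D^{III}_g$ for $g\geq3$, and it excludes the two exceptional domains. It applies to Calabi-Yau cyclic covers, to Calabi-Yau complete intersections of diagonal hypersurfaces of a common degree, and to their crepant resolutions, since all of these have $\Omega$ as their volume form.

The earlier negative results concern the whole space of arrangements in general position. Sasaki, Yamaguchi and Yoshida \cite{SYY} studied the hypergeometric differential system on this space. Gerkmann, Sheng, van Straten and Zuo \cite{GSSZ} used characteristic subvarieties to show that for eight planes in $\PP^3$ the monodromy is Zariski dense in the symplectic group. Sheng, Xu and Zuo \cite{SXZ} extended this to all dimensions and to cyclic covers. Proofs by degeneration were given by Xu \cite{X} and by Castor, Deng, Kerr and Pearlstein \cite{CDKP}. For families of ball type see \cite{YZ}.

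On a subvariety the monodromy can be much smaller. Our second theorem says how small it can be. Let $\fg(S)$ be the semisimple part of the Lie algebra of the real Zariski closure of the monodromy group of $\V$. Let $d(S)$ be the number of moduli of the family.

\begin{theorem}\label{intro2}
Every family of stable arrangements satisfies
$$
d(S)\;\leq\;2\rk\big(\fg(S)\otimes\C\big).
$$
More precisely, $\fg(S)$ is the first term of a strictly decreasing chain of $d(S)+1$ semisimple Lie algebras.
\end{theorem}

The bound does not involve $n$, $m$ or $\mu$. It shows that arrangements fill only a small part of most domains. The notion of factoring used below is defined in \S\ref{sec-mon}.

\begin{corollary}\label{intro3}
If $\V$ factors through an irreducible domain $D$, then $d(S)$ is bounded as follows.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccccc}
D & D^I_{p,q} & D^{II}_k\ (k\geq 4) & D^{III}_g & D^{IV}_k & E_6 & E_7\\ \hline
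\dim D & pq & \binom k2 & \binom{g+1}2 & k & 16 & 27\\
d(S)\leq & \lfloor\frac54(p+q)\rfloor-1 & 2k-2 & 2g-1 & k & 11 & 13
\end{array}
$$
The bound for $D^{III}_g$ is attained for every $g$.
\end{corollary}

For $g=3$ this contains Theorem 1.4 of \cite{GSSZ}, proved there by a primary decomposition on a computer: the hyperelliptic locus of the eight plane family cannot be enlarged within Siegel space. The corollary shows that no other weights, dimension or incidences do better, in any genus.

Both theorems come from the following statement about degenerations.

\begin{theorem}\label{intro4}
Consider a family of stable arrangements over a smooth variety, and a smooth divisor $\{t=0\}$ along which the hyperplanes acquire a new linear dependence. Then near a general point of the divisor $\Omega$ has a period of the form $t^{a}u$, where $a>0$ is rational and $u$ is a holomorphic unit.
\end{theorem}

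When only $n+1$ hyperplanes of a general arrangement become concurrent, this is classical. An arbitrary subvariety may avoid all such simple degenerations. Many flats then collapse at different speeds, the exponents may be resonant, and the general member may already be far from general position. One has to show that $\Omega$ is not exact on the region that collapses. We rescale along a collapsing flat of least log discrepancy and apply Gale duality to the hyperplanes through this flat only. The minimality makes the dual form logarithmic, so that it cannot be exact.

It follows that the monodromy algebra becomes strictly smaller at the boundary. Every family with moduli has a boundary with one modulus fewer, and iterating gives the chain in Theorem \ref{intro2}. In the situation of Theorem \ref{intro1} the chain is a flag of totally geodesic submanifolds of $D$, each of real codimension two in the preceding one.

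We do not settle Gross's problem for Calabi-Yau varieties of other kinds (see Remark \ref{rem-limit}), and we do not decide which products of balls and type IV domains occur.

\section{Weighted Arrangements and Their Covers}

\subsection{The cyclic cover}

Put $E=\{1,\dots,m\}$ and let $r$ be a common denominator of the $\mu_i$. An {\em arrangement} $\fA=(\ell_i)_{i\in E}$ consists of non-zero linear forms which span the dual of $\C^{n+1}$. Proportional forms are allowed. For $F\subset E$ let $\rk F$ be the dimension of the span of the $\ell_i$ with $i\in F$, and put
$$
\mu(F)=\sum_{i\in F}\mu_i,\qquad \theta(F)=\rk F-\mu(F).
$$
The function $\rk$ is the {\em matroid} of $\fA$. Let $U\subset\PP^n$ be the complement of the hyperplanes. Let $\widetilde U\to U$ be the \'etale cover $w^r=\prod\ell_i^{r\mu_i}$, where $w$ has degree $n+1$. It may be disconnected. The form $\Omega$ is regular on $\widetilde U$, and it transforms by a character $\chi$ of the covering group.

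Blowing up all intersections of the hyperplanes, in order of increasing dimension, turns the boundary of $U$ into a normal crossing divisor \cite{DP}. We call the result the {\em wonderful model}. If $F$ is the set of all hyperplanes through a given intersection, the corresponding divisor has log discrepancy $\theta(F)$. Hence the conditions
$$
\fA\text{ is stable},\qquad \int_U|\Omega|^2<\infty,\qquad \theta(F)>0\text{ for }\emptyset\neq F\subsetneq E
$$
are equivalent. If they hold, $\Omega$ extends to every smooth equivariant compactification $X$ of $\widetilde U$. Moreover
\begin{equation}\label{line}
H^{n,0}(X)_\chi=\C\,\Omega .
\end{equation}
Indeed, any element of the left side is $f\Omega$ with $f$ regular on $U$. Square integrability forbids poles of $f$ along the $H_i$, so $f$ is constant.

\subsection{The moduli space}\label{sec-git}

An arrangement embeds $\C^{n+1}$ into $\C^m$, so it defines a point of the Grassmannian $\Gr=\Gr(n+1,m)$. The torus $\T=(\C^*)^m$ acts by rescaling the forms, and $\mu$ defines a linearization. The quotient $\fM_\mu=\Gr^{ss}/\!/\T$ is projective. We recall its description from \cite{GGMS} and \cite{K}.

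A {\em basis} of $\fA$ is a set $B\subset E$ whose Pl\"ucker coordinate $p_B$ is non-zero. The convex hull of the indicator vectors of the bases is the polytope
$$
\{x\in\R^m \mid x(E)=n+1,\ x(F)\leq\rk F\text{ for all }F\}.
$$
The arrangement is semistable if and only if $\mu$ lies in this polytope, that is, if $\theta\geq0$. It is {\em polystable}, meaning that its orbit is closed in $\Gr^{ss}$, if and only if $\mu$ lies in the relative interior. Equivalently, there is a partition $E=E_1\sqcup\dots\sqcup E_c$ with $\rk E_a=\mu(E_a)$ such that $\fA$ is the direct sum of the stable arrangements $\fA_a=(\ell_i)_{i\in E_a}$. We call these the {\em blocks}. In coordinates adapted to the blocks one has
\begin{equation}\label{blocks}
U\cong\prod_{a=1}^cU_a\times(\C^*)^{c-1},\qquad
\Omega=\pm\bigwedge_{a=1}^c\Omega_a\wedge\bigwedge_{a=1}^{c-1}\frac{du_a}{u_a}.
\end{equation}

A {\em family} over a smooth irreducible quasi-projective variety $S$ is an arrangement whose coefficients are regular functions on $S$. Our induction forces us to admit polystable families. For these, $d(S)$ denotes the dimension of the image of $S$ in $\fM_\mu$. We may always shrink $S$. So we assume that the matroid is constant, and that the covers and their compactifications are topologically locally trivial.

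\subsection{The hyperelliptic locus}\label{sec-hyp}

Take $m=2n+2$ and $\mu_i=1/2$. Each point $p\in\PP^1$ defines the hyperplane $p+\mathrm{Sym}^{n-1}\PP^1$ in $\mathrm{Sym}^n\PP^1=\PP^n$. In this way $2n+2$ distinct points give an arrangement in general position, and one obtains a family with $d(S)=2n-1$. The $\chi$-part of the middle cohomology of the double cover is $\wedge^nH^1(C)$, where $C$ is the hyperelliptic curve branched at the given points. See \cite[\S2.3]{GSSZ} and \cite[\S2.3]{SXZ}. By \cite{AC} the monodromy of $H^1(C)$ is Zariski dense in $Sp(2n,\R)$. Hence $\V$ is the primitive part of $\wedge^nH^1(C)$ and $\fg(S)=\mathfrak{sp}(2n,\R)$.

\section{Monodromy Algebras and Homogeneous Variations}\label{sec-mon}

Consider a polystable family over $S$. A {\em period} is a local holomorphic function $s\mapsto\int_{\gamma_s}\Omega_s$, where $\gamma_s\in H_n(\widetilde U_s,\C)$ is locally constant. The periods form a local system $\sP_S\subset\mathcal O_S$.

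Let $X=\prod X_a$ be the product of the compactified covers of the blocks, and put $N=\dim X$. Let $\mathbb H$ be the eigenspace of $H^N(X,\C)$ for the product of the characters $\chi$. Let $\V\subset\mathbb H$ be the smallest local subsystem whose flat bundle contains $\bigwedge\Omega_a$. For a stable family this is the local system of the introduction.

\begin{lemma}\label{irred}
The local system $\V$ is a sub-$\C$-PVHS of $\mathbb H$, and it is irreducible on every finite \'etale cover of $S$. One has $\sP_S\cong\V^\vee$. Locally on $S$, the function $\prod_a\int|\Omega_a|^2$ is a Hermitian form with constant coefficients in a basis of the periods.
\end{lemma}

\begin{proof}
The first assertion is standard, compare \cite[Lemma 2.3]{HSYZ}. By \cite[Proposition 1.13]{D2}, $\mathbb H$ is a direct sum of tensor products $\mathbb S\otimes M$, where $\mathbb S$ is an irreducible $\C$-PVHS and $M$ is a constant Hodge structure. By \eqref{line} the Hodge bundle of type $(N,0)$ has rank one. So it lies in $\mathbb S\otimes v$ for one summand and one homogeneous vector $v\in M$. Hence $\V=\mathbb S\otimes v$. In a flat frame, $\V$ is spanned by the values of $\bigwedge\Omega_a$ on any open set. So the same argument applies on finite covers.

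A non-zero holomorphic $N$-form is not exact on a dense Zariski open subset \cite[3.2.13, 3.2.14]{D1}. Thus the restriction $\V\to H^N(\prod\widetilde U_a,\C)$ is non-zero, and therefore injective. With \eqref{blocks} and the K\"unneth formula this gives $\sP_S\cong\V^\vee$. Finally, $\prod_a\int|\Omega_a|^2$ is a constant multiple of the value of the flat polarization on $\bigwedge\Omega_a$.
\end{proof}

Let $V$ be a fibre of $\V$. The monodromy group lies in the unitary group of the polarization. By the lemma, the Lie algebra of its real Zariski closure acts irreducibly on $V$. So this Lie algebra is the sum of a space of scalars and a semisimple algebra $\fg(S)$, which acts irreducibly. We call $\fg(S)$ the {\em monodromy algebra}.

A dominant base change replaces the monodromy group by a subgroup of finite index. A change of coordinates, or a rescaling of the $\ell_i$ by units, multiplies all periods by the same root of a unit. Neither operation changes $\fg(S)$.

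For a real semisimple Lie algebra $\fg=\mathfrak k\oplus\mathfrak p$, let $\sigma(\fg)=\dim_\R\mathfrak p$ be the dimension of its symmetric space.

\begin{lemma}\label{hodgetype}
The algebra $\fg(S)$ has no non-zero compact ideal, and $\sigma(\fg(S))$ is even.
\end{lemma}

\begin{proof}
Write $\fg=\fg(S)$. The connected monodromy group of $H^N(X,\Q)$ is normal in the generic Mumford-Tate group \cite{An}. Hence $\fg_\C=\bigoplus\fg^{k,-k}$ is a subvariation of $\mathrm{End}(\V)$. The Weil operator induces a Cartan involution of $\fg$. So $\mathfrak p_\C$ is the sum of the $\fg^{k,-k}$ with $k$ odd. Since $\fg^{k,-k}$ and $\fg^{-k,k}$ are conjugate, its dimension is even.

Let $\mathfrak c$ be a compact simple ideal. On a finite cover of $S$, its complexification is a subvariation which is irreducible as a local system. Its odd Hodge components vanish. So its Higgs field is zero and its Hodge components are flat. Therefore it is of type $(0,0)$. Then $\mathfrak c$ preserves the line $V^{N,0}$, and it kills this line because $\mathfrak c=[\mathfrak c,\mathfrak c]$. The vectors killed by an ideal form a submodule, so $\mathfrak c$ kills $V$. This is absurd.
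\end{proof}

Let $D$ be a Hermitian symmetric domain, and let $G_D$ be a connected linear group isogenous to $\mathrm{Aut}^0(D)$, with Lie algebra $\fg_D$. A complex representation $\rho:G_D\to\GL(W)$ defines a homogeneous $\C$-PVHS $\W$ on $D$, see \cite{Z}. We call $\W$ {\em faithful} if $d\rho$ is injective. In that case its period map is an immersion.

\begin{definition}
(1) The domain $D$ {\em uniformizes} $\V$ if there are a faithful $\W$, a non-empty analytic open subset $O\subset S$ and a holomorphic submersion $j:O\to D$ such that $\V|_O\cong j^*\W$ as $\C$-PVHS.

(2) The variation $\V$ {\em factors through} $D$ if on the universal cover of $S$ it is a direct summand of $j^*\W$, for some $\W$ and some holomorphic map $j$ to $D$, and a subgroup of finite index of $\pi_1(S)$ acts on $V$ by restrictions of elements of $U(1)\cdot\rho(G_D)$.
\end{definition}

Condition (2) holds whenever the period map factors in the sense of \cite[\S3]{GSSZ}.

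\begin{lemma}\label{embed}
If $\V$ factors through $D$ or is uniformized by $D$, then $\fg(S)$ is isomorphic to a subalgebra of $\fg_D$. In the second case $\dim D\leq d(S)$.
\end{lemma}

\begin{proof}
In the first case $\fg(S)$ is a semisimple subquotient of $\R\oplus\fg_D$, and Levi's theorem applies.

In the second case identify $V$ with $W$. The top Hodge line of $\W$ spans $W$ as it moves over $D$. Since $\W$ is faithful, this line embeds the compact dual $\check D$ in $\PP(W)$. As $j$ is open, $\check D$ is the Zariski closure of the image of the top Hodge line of $\V$ on $O$. By analytic continuation the same holds on the universal cover of $S$. So the monodromy preserves $\check D$. The Lie algebra of $\mathrm{Aut}(\check D)$ is $\fg_D\otimes\C$, and the monodromy also preserves the polarization. Hence $\fg(S)\subset d\rho(\fg_D)$.

Along a fibre of $S\to\fM_\mu$ the arrangements are projectively equivalent, so the Hodge filtration is flat. Thus $j$ is locally constant on the fibres, and $\dim D\leq d(S)$.
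\end{proof}

\section{Partial Gale Duality}\label{sec-gale}

The arrangements produced by rescaling a degeneration are unstable, and $\Omega$ has poles of higher order on them. In this section we give a criterion for such a form to be non-exact.

Write $\C^{n+1}=\C^p\oplus Y$ with $Y\neq0$, and denote points by $(x,y)$. Let $F\subsetneq E$, and consider an arrangement of the shape
\begin{equation}\label{shape}
\lambda_i=\alpha_i(x)+a_i(y)\quad(i\in F),\qquad \lambda_j=\beta_j(y)\quad(j\notin F),
\end{equation}
where the $\alpha_i$ span the dual of $\C^p$. Put
$$
R=\Big\{\xi\in\C^F \Bigm| \sum\xi_i\alpha_i=0\Big\},\qquad b(\xi,y)=\sum_{i\in F}\xi_ia_i(y),\qquad \vartheta=p-\mu(F).
$$
We assume that $\vartheta>0$, that no coordinate $\xi_i$ vanishes identically on $R$, and that the bilinear form $b$ on $R\times Y$ is not zero. Let $U^\vee\subset\PP(R)\times\PP(Y)$ be the open set where $b$, the $\xi_i$ and the $\beta_j$ do not vanish. The multivalued form
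\begin{equation}\label{dualform}
b^{\vartheta}\prod_{i\in F}\xi_i^{\mu_i-1}\prod_{j\notin F}\beta_j^{-\mu_j}\;d\xi\wedge dy
\end{equation}
on $R\times Y$ has degree zero in $\xi$ and in $y$. So it equals $\Omega^\vee\wedge\frac{du}u\wedge\frac{dv}v$ on the cone $U^\vee\times(\C^*)^2$, for a multivalued top form $\Omega^\vee$ on $U^\vee$. We call $\Omega^\vee$ {\em logarithmic} if $(\Omega^\vee)^{\otimes r}$ extends to a section of $r(K_Q+\Delta)$, for some smooth compactification $Q$ of $U^\vee$ and some normal crossing divisor $\Delta\subset Q\setminus U^\vee$.

\begin{proposition}\label{gale}
If $\Omega^\vee$ is logarithmic, then the form $\Omega$ of the arrangement \eqref{shape} has a non-zero period.
\end{proposition}

\begin{proof}
Let $M$ be the space of multivalued functions on $\C^{n+1}$ spanned by the monomials $\lambda^{-\nu}=\prod\lambda_i^{-\nu_i}$ with $\nu\in\mu+\Z^m$. Let $\partial M$ be the span of all partial derivatives of elements of $M$. Define $M^\vee$ and $\partial M^\vee$ in the same way on $R\times Y$, taking the multiples of the coefficient in \eqref{dualform} by regular functions on the cone over $U^\vee$.

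Suppose that all periods of $\Omega$ vanish. By the algebraic de Rham theorem, $\Omega$ is exact on the affine variety $\widetilde U$. Then $\lambda^{-\mu}dx\wedge dy$ is exact on the cone $\widetilde U\times\C^*$. Taking the $\chi$-component of a primitive gives $\lambda^{-\mu}\in\partial M$.

On the other hand, \eqref{dualform} becomes single valued on a finite \'etale cover of the cone over $U^\vee$. There it is a non-zero form with logarithmic poles at infinity, because logarithmic pluricanonical forms pull back to such forms. It is not exact by \cite[3.2.13, 3.2.14]{D1}. So its coefficient is not in $\partial M^\vee$. To reach a contradiction we construct a linear map
$$
M/\partial M\longrightarrow M^\vee/\partial M^\vee
$$
which sends $\lambda^{-\mu}$ to a non-zero multiple of this coefficient.

Put
$$
g_s(z)=\frac{z^{s-1}}{\Gamma(s)},\qquad K_k(z)=(-1)^k\frac{z^{\vartheta+k}}{\Gamma(\vartheta+k+1)}\quad(k\in\Z).
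$$
Since $1/\Gamma$ is entire, this makes sense also for integral $\vartheta$. We have
$$
g_s'=g_{s-1},\qquad zg_s=s\,g_{s+1},\qquad K_k'=-K_{k-1}.
$$
For $\nu\in\mu+\Z^m$ put $k=\mu(F)-\nu(F)$ and
$$
\Pi_\nu=\prod_{i\in F}g_{\nu_i}(\xi_i)\prod_{j\notin F}\beta_j^{-\nu_j},\qquad \phi_\nu=K_k(b)\,\Pi_\nu\in M^\vee .
$$
We claim that $\lambda^{-\nu}\mapsto\phi_\nu$ is the required map.

The cone over $U$ is the intersection of the torus $(\C^*)^m$ with a linear subspace. So the linear relations among the monomials $\lambda^{-\nu}$ are spanned by the relations $\sum_ic_i\lambda^{-(\nu-e_i)}=0$, where $\sum_ic_i\lambda_i=0$ and $e_i$ is the $i$-th unit vector. For such $(c_i)$ the vector $c=(c_i)_{i\in F}$ lies in $R$, and $\sum_{j\notin F}c_j\beta_j(y)=-b(c,y)$. Therefore
$$
\sum_{i\in E}c_i\phi_{\nu-e_i}
=K_{k+1}(b)\,\partial_c\Pi_\nu-b(c,y)K_k(b)\,\Pi_\nu
=\partial_c\big(K_{k+1}(b)\,\Pi_\nu\big).
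$$
This shows that the map $M\to M^\vee/\partial M^\vee$ is well defined.

Now let $v=(x_0,y_0)$ be a constant vector. Then $\partial_v\lambda^{-\nu}=-\sum_i\nu_i\lambda_i(v)\lambda^{-(\nu+e_i)}$. On $R$ we have $\sum_{i\in F}\xi_i\lambda_i(v)=b(\xi,y_0)$. So the image of $\partial_v\lambda^{-\nu}$ is
$$
-\sum_{i\in E}\nu_i\lambda_i(v)\phi_{\nu+e_i}
=-b(\xi,y_0)K_{k-1}(b)\,\Pi_\nu+K_k(b)\,\partial_{y_0}\Pi_\nu
=\partial_{y_0}\phi_\nu .
$$
Hence $\partial M$ maps to zero. Finally, $\phi_\mu$ is the coefficient in \eqref{dualform} divided by the positive number $\Gamma(\vartheta+1)\prod_{i\in F}\Gamma(\mu_i)$.
\end{proof}

\begin{remark}
One finds $\phi_\nu$ by writing $\lambda_i^{-\nu_i}$, for $i\in F$, as a Laplace integral and then integrating formally over $x$. Applied to all the forms, this procedure gives the known duality of hypergeometric functions of Gelfand and Graev \cite{GG}, see also \cite{KM}.
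\end{remark}

\section{Explicit Vanishing Periods of a Degeneration}\label{sec-deg}

Let $T$ be a smooth irreducible variety with a smooth irreducible divisor $T'=\{t=0\}$, and put $T^*=T\setminus T'$. We consider an arrangement with regular coefficients on $T$ which is polystable at every point. We assume that it has one matroid $\rk$ on $T^*$ and a different matroid $\rk_0$ on $T'$. After shrinking $T$ around the generic point of $T'$, the conventions of \S\ref{sec-git} hold on both $T^*$ and $T'$.

Put $\theta_0(F)=\rk_0F-\mu(F)$. This number is non-negative. Call $F\subset E$ {\em broken} if $\rk_0F<\rk F$. Broken sets exist, and we put
$$
\vartheta=\min\{\theta_0(F)\mid F\text{ broken}\}.
$$

\subsection{Finite distance}

\begin{proposition}\label{finite}
Suppose that $\vartheta>0$. Then near a general point $s_0\in T'$ there is a period of the form $t^{k\vartheta}u$, where $k$ is a positive integer, $u$ is holomorphic at $s_0$, and $u(s_0)\neq0$.
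\end{proposition}

\begin{proof}
Choose a broken set $F$ with $\theta_0(F)=\vartheta$, and put $p=\rk_0F\leq n$.

\medskip
{\bf Step 1.} On $T'$ the set $F$ has two properties.
\begin{itemize}
\item[(a)] No $\ell_j$ with $j\notin F$ lies in the span of the $\ell_i$ with $i\in F$.
\item[(b)] Every $\ell_i$ with $i\in F$ occurs in a linear relation among the forms indexed by $F$.
\end{itemize}
If (a) failed, then $F\cup\{j\}$ would be broken with $\theta_0=\vartheta-\mu_j$. If (b) failed, then
$$
\rk_0(F\setminus\{i\})=p-1<\rk F-1\leq\rk(F\setminus\{i\}),
$$
so $F\setminus\{i\}$ would be broken with $\theta_0=\vartheta-1+\mu_i$. Both contradict minimality.

\medskip
{\bf Step 2.} Choose a basis $B$ of the matroid $\rk_0$ with $|B\cap F|=p$. Over a neighbourhood of $T'$ we take the $\ell_i$ with $i\in B\cap F$ as coordinates $x$, and those with $i\in B\setminus F$ as coordinates $y$. This changes $\Omega$ by a unit. For $i\in F$ the $y$-part of $\ell_i$ vanishes on $T'$. These parts are not all zero on $T$, because $F$ is broken. So we can write
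$$
\ell_i=\alpha_i(s;x)+t^k a_i(s;y)\qquad(i\in F,\ s\in T)
$$
with $k\geq1$, where the $a_i$ are regular and do not all vanish at a general point $s_0\in T'$. Note that $a_i=0$ for $i\in B\cap F$.

Substitute $t^kx$ for $x$, and divide the forms indexed by $F$ by $t^k$. We get an arrangement $\lambda(s)$ which is holomorphic near $s_0$ and projectively equivalent to $\ell(s)$ for $t\neq0$. Under this equivalence
\begin{equation}\label{scale}
\Omega_{\ell(s)}=t^{k(p-\mu(F))}\,\Omega_{\lambda(s)}=t^{k\vartheta}\,\Omega_{\lambda(s)} .
\end{equation}
The arrangement $\lambda(s_0)$ has the shape \eqref{shape}, where $\beta_j$ is the restriction of $\ell_j(s_0)$ to $Y=\{x=0\}$. The $\beta_j$ are non-zero by (a), and the $\xi_i$ are non-zero on $R$ by (b). The projection of $R$ to $\C^{F\setminus B}$ is an isomorphism, and some $a_i(s_0)$ with $i\in F\setminus B$ is non-zero. So $b\neq0$, and the assumptions of \S\ref{sec-gale} hold.

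\medskip
{\bf Step 3.} We show that $\Omega^\vee$ is logarithmic. Let $Q$ be the product of the wonderful models of the arrangement $(\xi_i)$ in $\PP(R)$ and of the arrangement $(\beta_j)$ in $\PP(Y)$. Let $\Delta$ be the union of the pull-backs of their boundaries. Outside $\Delta$ the form $(\Omega^\vee)^{\otimes r}$ is regular, since $\vartheta>0$. We must show that along each component of $\Delta$ the order of $\Omega^\vee$, increased by one, is non-negative.

A component coming from the first factor belongs to a non-zero proper subspace $R_G\subset R$. Here $R_G$ is the space of relations supported on $G$, and $G\subsetneq F$ is the set of coordinates which do not vanish on it. We have $\dim R_G=|G|-\rk_0G$. Let $\epsilon=1$ if $b$ vanishes on $R_G\times Y$, and $\epsilon=0$ otherwise. The number in question is
\begin{equation}\label{disc1}
\operatorname{codim}R_G+\sum_{i\in F\setminus G}(\mu_i-1)+\epsilon\vartheta=\theta_0(G)-\vartheta+\epsilon\vartheta .
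\end{equation}

A component coming from the second factor belongs to a non-zero proper subspace $Y_G\subset Y$. Here $G\supsetneq F$ is the set of all $i$ such that $\ell_i(s_0)$ vanishes on the subspace, and $Y_G$ is the common kernel of these forms. Let $\epsilon=1$ if $b$ vanishes on $R\times Y_G$, and $\epsilon=0$ otherwise. The number is now
\begin{equation}\label{disc2}
(\rk_0G-p)-\mu(G\setminus F)+\epsilon\vartheta=\theta_0(G)-\vartheta+\epsilon\vartheta .
\end{equation}

If $G$ is broken, then $\theta_0(G)\geq\vartheta$ and we are done in both cases. Suppose that $G$ is not broken. Then the forms indexed by $G$ have constant rank near $s_0$, so their relations and their common kernel form vector bundles.

In the first case, any $\xi\in R_G$ extends to a relation $\sum\xi_i(s)\ell_i(s)=0$. Taking the $y$-part and dividing by $t^k$ gives $\sum\xi_i(s)a_i(s;y)=0$. In the second case, any $y\in Y_G$ extends to a section of the common kernel. This section has the form $(0,y(s))$, because $G\supset B\cap F$. So $a_i(s;y(s))=0$ for all $i\in F$. Setting $s=s_0$, we find $\epsilon=1$ in both cases. Then \eqref{disc1} and \eqref{disc2} equal $\theta_0(G)\geq0$.

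\medskip
{\bf Step 4.} By Proposition \ref{gale} there is a compact cycle $\gamma$ in $\widetilde U_{\lambda(s_0)}$ on which $\Omega_{\lambda(s_0)}$ has non-zero integral. The open varieties $\widetilde U_{\lambda(s)}$ are the fibres of a submersion. So $\gamma$ can be moved to cycles $\gamma_s$ in all nearby fibres, and $u(s)=\int_{\gamma_s}\Omega_{\lambda(s)}$ is a holomorphic unit. By \eqref{scale}, each branch of $t^{k\vartheta}u$ is a period of the original family.
\end{proof}

\subsection{Infinite distance}

\begin{proposition}\label{infinite}
Suppose that $\vartheta=0$, and let $s_0\in T'$. Then some period does not extend holomorphically to $s_0$.
\end{proposition}

\begin{proof}
Let $E_1,\dots,E_c$ be the blocks on $T^*$. Take a basis of $\rk_0$ as coordinates. They are adapted to the blocks on $T^*$, and hence on all of $T$. So $\rk$, $\rk_0$ and $\theta_0$ are additive over the $E_a$. Since $\theta_0\geq0$, some $E_a$ contains a broken set with $\theta_0=0$. This set is neither empty nor equal to $E_a$, so $\fA_a(s_0)$ is not stable.

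By Fatou's lemma, $\int|\Omega_a(s)|^2$ tends to infinity as $s\to s_0$, and the integrals for the other blocks stay away from zero. So their product is unbounded. By Lemma \ref{irred} the periods cannot all be holomorphic at $s_0$.
\end{proof}

\subsection{The monodromy at the boundary}

\begin{proposition}\label{drop}
The algebra $\fg(T')$ is isomorphic to a proper subalgebra of $\fg(T^*)$.
\end{proposition}

\begin{proof}
As in Step 4 above, a compact cycle in $\widetilde U_{s_0}$, with $s_0\in T'$, can be moved to all nearby fibres. Its integral is a germ of a holomorphic function on $T$, and it depends only on the homology class. By the identity theorem these germs form a local system $\sP_0$ on $T'$. Restriction to $T'$ maps $\sP_0$ onto $\sP_{T'}$. Restriction to $T^*$ maps $\sP_0$ injectively to the periods on $T^*$.

Let $\mathcal N$ be a tubular neighbourhood of $T'$, and put $\pi=\pi_1(\mathcal N\setminus T')$. This group maps onto $\pi_1(T')$. Passing to stalks near a general point $s_0$, we obtain representations of $\pi$
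$$
P\;\supset\;P_0\;\twoheadrightarrow\;P',
$$
where $P$ belongs to $\sP_{T^*}$ and $P'\neq0$ belongs to $\sP_{T'}$. The two maps are not both bijective. For $\vartheta=0$ this is Proposition \ref{infinite}. For $\vartheta>0$, the period of Proposition \ref{finite} either lies outside $P_0$ or is a non-zero element of the kernel of $P_0\to P'$. Hence $\pi$ acts reducibly on $P$.

Let $\mathfrak l$ be a Levi subalgebra of the Lie algebra of the real Zariski closure of $\pi$ in $\GL(P)$. It lies in $\fg(T^*)$. It is a proper subalgebra, because $\fg(T^*)$ acts irreducibly on $P$. The action on the subquotient $P'$ maps $\mathfrak l$ onto $\fg(T')$. As $\mathfrak l$ is semisimple, it has an ideal isomorphic to $\fg(T')$.
\end{proof}

\section{Proof of the Main Theorems}

\begin{proof}[Proof of Theorem \ref{intro4}]
We shrink the base around the generic point of the divisor and use the notation of \S\ref{sec-deg}. A broken set is neither empty nor equal to $E$. The arrangements over the divisor are stable, so $\vartheta>0$. Now apply Proposition \ref{finite}.
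\end{proof}

\begin{theorem}\label{chain}
For every polystable family with $d=d(S)$ there is a chain
$$
\fg(S)=\fg^0\supsetneq\fg^1\supsetneq\dots\supsetneq\fg^d
$$
in which each term is isomorphic to the monodromy algebra of a polystable family.
\end{theorem}

\begin{proof}
We use induction on $d$ and assume $d\geq1$. Let $\Sigma$ be the closure in $\Gr^{ss}$ of the image of $\T\times S$. Its image $Z\subset\fM_\mu$ is an irreducible projective variety of dimension $d$.

The point $\mu$ lies in the relative interior of the polytope of the family. So it is a convex combination of all the vertices, with positive rational coefficients. This gives an invariant monomial
$$
f=\prod_{B\text{ a basis}}p_B^{k_B},\qquad k_B>0 .
$$
A power of $f$ descends to a section of an ample line bundle on $\fM_\mu$, and this section does not vanish identically on $Z$. Hence its zero locus in $Z$ has a component $Z'$ of dimension $d-1$.

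Over every point of $Z'$ the closed invariant set $\Sigma$ contains a polystable arrangement. Polystability depends only on the matroid, and there are finitely many matroids. So there is an irreducible locally closed subset $\Sigma'\subset\Sigma$ which dominates $Z'$ and consists of polystable arrangements with a fixed matroid. This matroid differs from that of $S$, because $f$ vanishes on $\Sigma'$.

Blow up the closure of $\Sigma'$ in $\Sigma$ and resolve the singularities. The result contains a prime divisor which dominates the closure of $\Sigma'$. Let $T$ be a small Zariski neighbourhood of its generic point, and let $T'$ be the divisor in $T$. After trivializing the tautological bundle we are in the situation of \S\ref{sec-deg}, and $d(T')=d-1$.

Both $T^*$ and $\T\times S$ dominate $\Sigma$. Hence $\fg(T^*)\cong\fg(\T\times S)\cong\fg(S)$. By Proposition \ref{drop}, $\fg(T')$ is isomorphic to a proper subalgebra of $\fg(S)$. The induction hypothesis for $T'$ completes the chain.
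\end{proof}

\begin{proof}[Proof of Theorem \ref{intro1}]
Let $\fh\subset\fg$ be real semisimple Lie algebras. Every Cartan involution of $\fh$ extends to $\fg$, see \cite{Mo}. So the symmetric space of $\fh$ is totally geodesic in that of $\fg$, and $\sigma(\fh)\leq\sigma(\fg)$. If $\fg$ has no compact ideal, it is generated by $\mathfrak p$. In that case equality forces $\fh=\fg$.

By Lemma \ref{hodgetype}, $\sigma$ therefore drops by at least two at each step of the chain in Theorem \ref{chain}. By Lemma \ref{embed} we may assume $\fg^0\subset\fg_D$, and we get
$$
2\dim D=\sigma(\fg_D)\;\geq\;\sigma(\fg^0)\;\geq\;2d+\sigma(\fg^d)\;\geq\;2\dim D .
$$
So equality holds throughout. It follows that $\fg^0=\fg_D$, that $\fg^d=0$, and that $\sigma$ drops by exactly two at each step.

Let $\fs$ be a simple ideal of $\fg_D$, and let $i$ be the last index with $\fs\subset\fg^i$. Write $\fg^i=\fs\oplus\fr$ and $\fh=\fg^{i+1}$. Then $\fh\cap\fs$ is a proper semisimple subalgebra of $\fs$, and $\fh\cong(\fh\cap\fs)\oplus\mathrm{pr}_\fr(\fh)$. Hence
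$$
0<\sigma(\fs)-\sigma(\fh\cap\fs)\leq\sigma(\fg^i)-\sigma(\fh)=2 .
$$
So the factor of $D$ belonging to $\fs$ has a totally geodesic submanifold of real codimension one or two. If the submanifold is a point, the factor is the disc. Otherwise we use the theorem of Iwahori and Onishchik, in the form \cite[Theorem 1.2]{BO}. An irreducible symmetric space of non-compact type with such a submanifold is a real hyperbolic space, a complex hyperbolic space, $SO_0(2,k)/SO(2)\times SO(k)$, or $SL(3,\R)/SO(3)$. The Hermitian members of this list are the balls and the domains of type IV.
\end{proof}

It remains to bound the length of a chain of semisimple Lie algebras. Chains of arbitrary connected subgroups of compact Lie groups are studied in \cite{BLS}. For semisimple ones we need a smaller bound. For a complex simple Lie algebra $\fg$ of rank $l$ put
$$
\psi(\fg)=\begin{cases}
\lfloor 5N/4\rfloor-1 & \text{if }\fg=\mathfrak{sl}_N,\\
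2l-2 & \text{if $\fg$ has type }D_l,\ l\geq4,\\
8 & \text{if $\fg$ has type }F_4,\\
2l-1 & \text{otherwise.}
\end{cases}
$$
Extend $\psi$ additively to semisimple algebras.

\begin{lemma}\label{length}
If $\fh\subsetneq\fg$ are complex semisimple Lie algebras, then $\psi(\fh)<\psi(\fg)$.
\end{lemma}

\begin{proof}
We use induction on $\dim\fg$, and we may assume $\fh\neq0$. If $\fg=\fs\oplus\fr$ is not simple, then $\fh\cong(\fh\cap\fs)\oplus\mathrm{pr}_\fr(\fh)$. At least one of the two summands is a proper subalgebra, and induction applies. So let $\fg$ be simple of rank $l$.

Every simple algebra other than $F_4$ has $\psi\leq2\rk-1$. Hence $\psi(\fh)\leq2\rk\fh-1$ unless $\fh=F_4^k$. In the exceptional case $\psi(\fh)=2\rk\fh=8k$, and a faithful representation of $\fh$ has dimension at least $26k$.

\medskip
{\bf Case 1:} $\fg=\mathfrak{sl}_N$. If $\fh$ acts reducibly, it lies in $\mathfrak{sl}_a\oplus\mathfrak{sl}_b$ with $a+b=N$. By induction $\psi(\fh)\leq\lfloor5a/4\rfloor+\lfloor5b/4\rfloor-2<\psi(\fg)$.

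If $\fh$ acts irreducibly, then $\rk\fh\leq N/2$. For simple $\fh$ this holds because the only non-trivial irreducible representations of dimension less than twice the rank are the standard representations in type $A$ and their duals. For a tensor product of two or more factors it holds because $\sum(N_i-1)\leq\frac12\prod N_i$. So $\psi(\fh)\leq N-1$, which suffices for $N\geq4$. For $N\leq3$ the only case is $\mathfrak{sl}_2\subset\mathfrak{sl}_3$, where $1<2$.

\medskip
{\bf Case 2:} $\fg$ is not of type $A$, and $\rk\fh<l$. If $\fh\neq F_4^k$, then $\psi(\fh)\leq2l-3<\psi(\fg)$. If $\fh=F_4^k$, then $\psi(\fh)\leq2l-2$, and only $\fg=\mathfrak{so}_{2l}$ needs an argument. There $2l\geq26k$, so $8k<2l-2$.

\medskip
{\bf Case 3:} $\fg$ is not of type $A$, and $\rk\fh=l$. We use the list of Borel and de Siebenthal \cite{BdS}. No factor of $\fh$ has type $F_4$. If $\fg=\mathfrak{so}_{2l}$, then $\fh$ is a sum of at least two algebras $\mathfrak{so}_{2a}$ with $a\geq2$. Each has $\psi=2a-2$, so $\psi(\fh)\leq2l-4$.

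For the other types $\psi(\fg)\geq2l-1$. We have $\psi(\fh)\leq2l-2$ if $\fh$ is not simple, or if it is simple of type $A$ or $D$. The only remaining pair is $B_4\subset F_4$, where $7<8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro2} and Corollary \ref{intro3}]
Complexify the chain of Theorem \ref{chain}. Lemma \ref{length} gives
$$
d(S)\;\leq\;\psi(\fg(S)\otimes\C)\;\leq\;2\rk(\fg(S)\otimes\C).
$$
If $\V$ factors through $D$, then Lemmas \ref{embed} and \ref{length} give $d(S)\leq\psi(\fg_D\otimes\C)$. The algebras $\mathfrak{sl}_{p+q}$, $\mathfrak{so}_{2k}$, $\mathfrak{sp}_{2g}$, $\mathfrak{so}_{k+2}$, $\mathfrak e_6$ and $\mathfrak e_7$ give the entries of the table. The family of \S\ref{sec-hyp} with $n=g$ factors through $D^{III}_g$ and has $2g-1$ moduli.
\end{proof}

\begin{remark}\label{rem-limit}
The existence of a vanishing period uses the linearity of the branch divisor. The local statement fails for other singularities. The affine threefolds $uv=y^2-x^2(x^2-t)$ have one node for $t\neq0$ and an $A_3$ point for $t=0$. Their periods are those of $y\,dx$ on the curve $y^2=x^2(x^2-t)$, and $y\,dx=\frac13d(y/x)^3$ is exact. So an extension of Theorem \ref{intro1} to other Calabi-Yau varieties cannot follow from the same argument without a hypothesis on their degenerations.
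\end{remark}

\end{document}
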